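\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[An explicit convolution weight]{An explicit counterexample for weighted convolution on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p,q\in(1,\infty)$ be conjugate indices. Morneau-Gu\'erin and Ransford recently proved that $\ell^p(\ZZ,w)$ can be a convolution algebra even though $(w^{-q}*w^{-q})/w^{-q}$ is unbounded. We give a short proof of their theorem. The weight is defined by a single formula, and the algebra property follows from one pointwise estimate and the inequalities of H\"older and Young.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

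Let $1<p<\infty$ and $q:=p/(p-1)$. Given a weight $w:\ZZ\to(0,\infty)$, we write $\ell^p(\ZZ,w)$ for the space of all $f:\ZZ\to\CC$ such that $\|f\|_{p,w}:=\|fw\|_p<\infty$. We call this space a \emph{convolution algebra} if, for any two of its elements $f,g$, the series
\[
(f*g)(x):=\sum_{y+z=x}f(y)g(z)\qquad(x\in\ZZ)
\]
are absolutely convergent and define another element of the space. By the closed graph theorem (see \cite[Proposition~3.3]{MR20}), there is then a least constant $A_p(w)<\infty$ such that
\[
\|f*g\|_{p,w}\le A_p(w)\|f\|_{p,w}\|g\|_{p,w}\qquad(f,g\in\ell^p(\ZZ,w)).
\]

The usual way to recognize such weights is the following classical test, associated with the names of Wermer and Nikolskii (see \cite[Theorem~1.1]{MR20}).

\begin{theorem}\label{T:test}
The space $\ell^p(\ZZ,w)$ is a convolution algebra whenever
\[
B_p(w):=\Bigl(\sup_{x\in\ZZ}\sum_{y\in\ZZ}\Bigl(\frac{w(x)}{w(y)w(x-y)}\Bigr)^q\Bigr)^{1/q}<\infty.
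\]
\end{theorem}

Morneau-Gu\'erin and Ransford \cite[Theorem~1.2]{MR26} showed that the converse is false. The purpose of this note is to give a simpler proof of their result, which reads as follows.

\begin{theorem}\label{T:main}
For every $p\in(1,\infty)$, there is a weight $w$ on $\ZZ$ for which $\ell^p(\ZZ,w)$ is a convolution algebra and $B_p(w)=\infty$.
\end{theorem}

Counterexamples on other domains came earlier. Fricke \cite{Fr78} found one on the semigroup $\ZZ^+$, and Kuznetsova found them on $\RR$ \cite{Ku06} and on free groups \cite{Ku09}. Discrete abelian groups were studied in \cite{MR20}, where the question was left open. The proof in \cite{MR26} grew out of a subsequent example, for $p=2$, on an abelian torsion group; see \cite[\S1]{MR26} for the reference.

In that proof, a polynomial weight is lowered on a large family of blocks whose sumsets have controlled overlaps. The operation is repeated infinitely often, with the growth of $A_p$ kept small at each stage, and $w$ is obtained as a limit. We instead \emph{raise} a polynomial weight, using just one peak at each scale. This removes the sumsets, the iteration and the limit. We shall show that one may take
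\begin{equation}\label{E:weight}
w(x):=\max_{n\ge0}\frac{(2+|x|)^{2+t}}{2^n+|x-n!|},
\qquad\text{where}\quad
\max\Bigl\{0,\,1-\frac2p\Bigr\}<t<1-\frac1p.
\end{equation}

No result of \cite{MR26} is used, but we owe three ideas to that paper: to alter a polynomial weight at widely separated scales, to estimate the kernel $w(y+z)/(w(y)w(z))$ against unweighted norms, and to exploit the gap between the two exponents that bound $t$ in \eqref{E:weight}. We also use the standard device, familiar from the theory of weakly subadditive weights (see \cite{Fe79}), of splitting a convolution according to which variable is the larger.

The only tools needed are the following. As the norms $\|\cdot\|_a$ on $\ZZ$ decrease with $a$, H\"older's inequality gives
\begin{equation}\label{E:Holder}
\|FG\|_c\le\|F\|_a\|G\|_b
\qquad\bigl(1\le a,b,c\le\infty,\ \ 1/c\le1/a+1/b\bigr).
\end{equation}
For convolutions, we use the two endpoint cases of Young's inequality,
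\begin{equation}\label{E:Young}
\|F*G\|_p\le\|F\|_p\|G\|_1
\quad\text{and}\quad
\|F*G\|_\infty\le\|F\|_p\|G\|_q.
\end{equation}

\section{Proof strategy}\label{S:strategy}

In this section and the next, $p$ is fixed. We put $\gamma:=\max\{0,\,1-2/p\}$ and $v(x):=2+|x|$. Since $\gamma<1/q$, we can also fix $t$ with
\[
\gamma<t<1/q.
\]

\subsection{The Lipschitz-quotient lemma}

The plan is to divide the weight $v^{2+t}$ by a function $d$ that is comparable to $v$ on long intervals, but much smaller near a sparse sequence of points. The resulting peaks force $B_p(w)$ to be infinite. The following lemma ensures that we still have an algebra.

\begin{lemma}\label{L:quotient}
Suppose that $d:\ZZ\to(0,\infty)$ has the following properties:
\begin{enumerate}[\normalfont(i)]
\item $d(y)\le d(x)+|x-y|$ for all $x,y\in\ZZ$;
\item $d\le v$;
\item $1/d\in\ell^p(\ZZ)$.
\end{enumerate}
Let $w:=v^{2+t}/d$. Then $\ell^p(\ZZ,w)$ is a convolution algebra.
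\end{lemma}

The proof is given in \S\ref{S:proof}.

\subsection{Deduction of the main theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}, given Lemma~\ref{L:quotient}]
The weight \eqref{E:weight} is $w=v^{2+t}/d$, where
\[
d(x):=\min_{n\ge0}\bigl(2^n+|x-n!|\bigr).
\]
Being a minimum of $1$-Lipschitz functions, $d$ satisfies (i). Taking $n=0$ gives~(ii). Property (iii) holds because
\[
\sum_{x\in\ZZ}\frac1{d(x)^p}
\le\sum_{n\ge0}\sum_{x\in\ZZ}\frac1{(2^n+|x-n!|)^p}
\le2\sum_{n\ge0}\sum_{k\ge2^n}\frac1{k^p}
\le2\sum_{k\ge1}\frac{1+\log_2k}{k^p}<\infty.
\]
So, by the lemma, $\ell^p(\ZZ,w)$ is a convolution algebra.

Now let $n\ge6$ and $X:=n!$. Since $d(X)\le2^n$, we have $w(X)\ge2^{-n}X^{2+t}$. Let $y$ be an integer in $[X/3,\,2X/3]$. Every factorial is either at most $X/6$ or at least $X$, so $d(y)\ge X/6$. Also $v(y)\le X$, and hence $w(y)\le6X^{1+t}$. The same bound holds for $w(X-y)$, since $X-y$ lies in the same interval. There are at least $X/3$ such integers $y$, so
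\begin{equation}\label{E:lower}
\sum_{X/3\le y\le2X/3}\Bigl(\frac{w(X)}{w(y)w(X-y)}\Bigr)^q
\ge\frac X3\Bigl(\frac1{36\cdot2^nX^t}\Bigr)^q
=\frac{(n!)^{1-tq}}{3\cdot36^q\cdot2^{nq}}.
\end{equation}
As $tq<1$, the last expression tends to infinity with $n$. Thus $B_p(w)=\infty$.
\end{proof}

\section{Proof of the Lipschitz-quotient lemma}\label{S:proof}

Let $d$ and $w$ be as in Lemma~\ref{L:quotient}.

\subsection{Estimate for the kernel}

Suppose that $x=y+z$ and $|z|\le|y|$. Then $v(x)\le2v(y)$. Moreover $d(y)\le d(x)+v(z)$ by (i), and $d(z)\le v(z)$ by~(ii). Since $0<t<1$ and $v\ge1$, it follows that
\begin{equation}\label{E:kernel}
\begin{aligned}
\frac{w(x)}{w(y)w(z)}
&=\Bigl(\frac{v(x)}{v(y)}\Bigr)^{2+t}\,\frac{d(z)}{v(z)^{2+t}}\,\frac{d(y)}{d(x)}\\
&\le\frac8{v(z)^{1+t}}\Bigl(1+\frac{v(z)}{d(x)}\Bigr)
\le\frac8{v(z)}+\frac8{d(x)\,v(z)^t}.
\end{aligned}
\end{equation}

\subsection{Estimate for $A_p(w)$}

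Let $f,g\in\ell^p(\ZZ,w)$, put $F:=|f|w$ and $G:=|g|w$, and define
\[
\Psi(F,G):=F*(G/v)+\frac1d\cdot\bigl(F*(G/v^t)\bigr).
\]
For each $x\in\ZZ$, we have
\[
w(x)\,(|f|*|g|)(x)=\sum_{y+z=x}\frac{w(x)}{w(y)w(z)}F(y)G(z).
\]
Apply \eqref{E:kernel} to the terms with $|z|\le|y|$, and apply it with $y,z$ interchanged to the remaining terms. As all terms are non-negative, this yields
\begin{equation}\label{E:pointwise}
w\cdot(|f|*|g|)\le8\Psi(F,G)+8\Psi(G,F).
\end{equation}

Choose $b$ with $\gamma<1/b<t$. Then $1/v^t\in\ell^b(\ZZ)$, and $1/q\le1/p+1/b$ because $1/q-1/p\le\gamma$. By \eqref{E:Young} and then \eqref{E:Holder},
\begin{align*}
\|\Psi(F,G)\|_p
&\le\|F*(G/v)\|_p+\|1/d\|_p\,\|F*(G/v^t)\|_\infty\\
&\le\|F\|_p\bigl(\|G/v\|_1+\|1/d\|_p\,\|G/v^t\|_q\bigr)\\
&\le C\|F\|_p\|G\|_p,
\end{align*}
where $C:=\|1/v\|_q+\|1/d\|_p\|1/v^t\|_b$. This constant is finite, by (iii) and the fact that $q>1$. The same bound holds for $\Psi(G,F)$. Hence \eqref{E:pointwise} shows that the series defining $f*g$ converges absolutely at every point, and that
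\[
\|f*g\|_{p,w}\le16C\,\|f\|_{p,w}\|g\|_{p,w}.
\]
This proves Lemma~\ref{L:quotient}, and so Theorem~\ref{T:main} is established. \qed

\section{Concluding remarks}\label{S:conclusion}

\subsection{Even weights and the half-line}

Properties (i)--(iii) are preserved when $d(x)$ is replaced by $d(|x|)$, and \eqref{E:lower} involves only positive integers. The weight in Theorem~\ref{T:main} may therefore be chosen even. Also, the functions supported in $\ZZ^+$ form a subalgebra of $\ell^p(\ZZ,w)$, so restricting \eqref{E:weight} to $\ZZ^+$ recovers the result of Fricke \cite{Fr78}.

\subsection{Which $\ell^r$-conditions are necessary?}

For $0<r\le\infty$, consider the condition
\begin{equation}\label{E:rcond}
\sup_{x\in\ZZ}\|k_x\|_r<\infty,
\qquad\text{where}\quad k_x(y):=\frac{w(x)}{w(y)w(x-y)}.
\end{equation}
It is shown in \cite[\S4.2]{MR26} that \eqref{E:rcond} is sufficient for $\ell^p(\ZZ,w)$ to be a convolution algebra exactly when $r\le q$. The freedom to vary $t$ in \eqref{E:weight} lets us decide exactly when it is necessary.

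\begin{theorem}\label{T:sharp}
Let $1<p<\infty$ and $0<r\le\infty$. Condition \eqref{E:rcond} holds for every weight $w$ such that $\ell^p(\ZZ,w)$ is a convolution algebra if and only if $1/r\le\gamma$, where $\gamma=\max\{0,\,1-2/p\}$.
\end{theorem}

\begin{proof}
If $1/r>\gamma$, take the weight \eqref{E:weight} with $\gamma<t<\min\{1/q,1/r\}$. It defines a convolution algebra, while \eqref{E:lower}, with $r$ in place of $q$, shows that \eqref{E:rcond} fails.

The other direction is a routine duality argument. Suppose that $\ell^p(\ZZ,w)$ is a convolution algebra. Given $x\in\ZZ$ and a finitely supported $H\ge0$, put $f(y):=H(y)^{1/2}/w(y)$ and $g(z):=H(x-z)^{1/2}/w(z)$. Then
\[
\sum_{y\in\ZZ}k_x(y)H(y)=w(x)(f*g)(x)\le\|f*g\|_{p,w}\le A_p(w)\|H\|_{p/2}.
\]
If $p\le2$, taking $H$ to be a point mass gives $\|k_x\|_\infty\le A_p(w)$. If $p>2$, duality gives $\|k_x\|_{p/(p-2)}\le A_p(w)$. In both cases, \eqref{E:rcond} holds whenever $1/r\le\gamma$.
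\end{proof}

\section*{AI tools declaration}

This note, including its proofs, was produced by the AI system Claude. The authors of \cite{MR26} had no part in writing it.

\begin{thebibliography}{9}

\bibitem{Fe79}
H.~G. Feichtinger,
Gewichtsfunktionen auf lokalkompakten Gruppen,
\emph{\"Osterreich. Akad. Wiss. Math.-Natur. Kl. Sitzungsber. II} \textbf{188} (1979), 451--471.

\bibitem{Fr78}
G.~H. Fricke,
A note on strictly cyclic shifts on $\ell_p$,
\emph{Internat. J. Math. Math. Sci.} \textbf{1} (1978), no.~2, 203--208.

\bibitem{Ku06}
Yu.~N. Kuznetsova,
Weighted $L_p$-algebras on groups,
\emph{Funktsional. Anal. i Prilozhen.} \textbf{40} (2006), no.~3, 82--85.

\bibitem{Ku09}
Yu.~N. Kuznetsova,
An example of a weighted algebra $L_p^w(G)$ on uncountable group,
\emph{J. Math. Anal. Appl.} \textbf{353} (2009), no.~2, 660--665.

\bibitem{MR20}
F.~Morneau-Gu\'erin and T.~Ransford,
Convolution weights on $\ell^2$-spaces,
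\emph{J. Math. Anal. Appl.} \textbf{492} (2020), no.~1, 124396.

\bibitem{MR26}
F.~Morneau-Gu\'erin and T.~Ransford,
A counterexample concerning weighted convolution on the integers,
preprint, 2026, arXiv:2611.03334.

\end{thebibliography}

\end{document}
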